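\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb, amsmath}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\del}{\partial}
\newcommand{\hbc}{\mathrm{H}_\mathrm{cb}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Bounded cohomology and branch points]{The bounded cohomology of boundary-transitive groups\\ by counting branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Bucher and Monod that a locally compact group acting properly on a locally finite tree, and transitively on its ends, has no real continuous bounded cohomology in positive degrees. A primitive of any cocycle is obtained by averaging first at the ends of lines and then over the branch points of convex hulls.
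\end{abstract}

\maketitle

\section{Introduction}
A proper action on a tree forces ordinary real cohomology to vanish above degree one, but free groups show that bounded cohomology obeys no such rule. Bucher and Monod~\cite{Bucher-Monod} discovered that transitivity at infinity restores the vanishing. This note gives an elementary proof of their result.

\begin{thm}[Bucher--Monod]\label{thm:main}
Suppose that a locally compact group $G$ acts properly on a locally finite tree $T$ and permutes its ends transitively. Then $\hbc^n(G)=0$ for every $n\geq 1$.
\end{thm}

Coefficients are real and trivial. A proper action is understood to be continuous, so that vertex stabilisers are compact and open. The tree may have leaves or vertices of degree two, and $G$ may invert edges. The motivating example is the Bruhat--Tits tree of $\SL_2$, whose ends form the projective line:

\begin{cor}[Bucher--Monod]\label{cor:SL}
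For every non-Archimedean local field $k$ and every $n\geq 1$, we have $\hbc^n(\SL_2(k))=0$.\qed
\end{cor}

The original proof constructs a bounded projection from all chains of $T$ onto the \emph{aligned} ones, and its main work is to verify that this projection commutes with the boundary. The resulting resolution is then used to compare $G$ with the stabiliser of a line. The same resolution underlies the variant for amenable actions in~\cite{Bargagnati-Bogliolo}. Monod~\cite{MonodFlat} has since proved the much more general statement for Euclidean buildings, by means of a uniform nerve theorem and a principle that converts bounds on supports into bounds on norms.

\medskip
We keep from~\cite{Bucher-Monod} the idea of treating aligned tuples first, but we need no chain map and no new resolution. Given a cocycle $f$, we subtract the coboundaries of cochains of the form
$$y\longmapsto \text{an average over $c$ of } f(c,y).$$
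At the first step, $c$ tends to the two ends of a line containing $y$; this makes $f$ vanish on aligned tuples. At the later steps, $c$ ranges over the branch points of the convex hull of $y$; this makes $f$ vanish on tuples with one branch point, then two, and so on. The process stops because the number of branch points is bounded in terms of the degree.

\medskip
To our knowledge this induction is new, but its ingredients are not. Coning to a central point is the idea behind barycentric subdivision, and barycentres of tuples in trees were used for bounded cohomology in~\cite{BBFIPP}. That bounded combinatorial complexity should yield bounded primitives is the theme of~\cite{MonodFlat}. The first step is the classical use of an invariant mean~\cite{Johnson}. It requires a transitivity property which goes back to Lemma~3.1.1 in~\cite{Burger-Mozes} and which we reprove. The only result on bounded cohomology that we quote is its standard description by a proper action, recalled in Section~\ref{sec:proof}.

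\section{The branch points of a tuple}
In this section, $G$ is any group acting on any tree $T$. We identify $T$ with its set of vertices and work in the complex
\begin{equation}\label{eq:complex}
0 \longrightarrow \ell^\infty(T)^G \longrightarrow \ell^\infty(T^2)^G \longrightarrow \ell^\infty(T^3)^G \longrightarrow \cdots
\end{equation}
of bounded invariant functions. The differential is $df(x)=\sum_j(-1)^j f(\del_j x)$, where the \textbf{face} $\del_j x$ is the tuple $x$ with $x_j$ deleted. If $f$ is an $n$-cocycle with $n\geq 1$, the equation $df(c,x)=0$ reads
\begin{equation}\label{eq:cone}
f(x)=\sum_{j=0}^n(-1)^j f(c,\del_j x) \qquad\text{for all } c\in T \text{ and } x\in T^{n+1}.
\end{equation}

Let $[x]$ be the convex hull of the coordinates of $x\in T^{n+1}$. A \textbf{branch point} of $x$ is a vertex of degree at least three in the finite tree $[x]$, and $B(x)$ denotes the set of branch points. We have $|B(x)|\leq n$, because every leaf of $[x]$ is a coordinate and a finite tree with at least one edge has more leaves than vertices of degree at least three. The tuple $x$ is \textbf{aligned} if $[x]$ is a segment, that is, if $B(x)=\varnothing$.

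\begin{thm}\label{thm:branch}
Let $n\geq 1$ and let $f\in\ell^\infty(T^{n+1})^G$ be a cocycle vanishing on aligned tuples. Then $f$ is the coboundary of an element of $\ell^\infty(T^n)^G$ which also vanishes on aligned tuples.
\end{thm}

\begin{proof}
Let $y$ be a face of some $x\in T^{n+1}$. Then $[y]\subseteq[x]$ and thus $B(y)\subseteq B(x)$. If $c\in B(x)$, the coordinates of $x$ meet at least three components of $T\setminus\{c\}$. Those of $y$ still meet at least two, so that $c\in [y]$. Therefore
\begin{equation}\label{eq:hull}
B(c,y)=B(y) \qquad\text{for all } c\in B(x).
\end{equation}

Suppose that $f$ vanishes on all tuples with fewer than $r$ branch points; for $r=1$ this is our hypothesis. The formula
$$b_r(y)=\frac1r\sum_{c\in B(y)} f(c,y) \qquad (y\in T^n)$$
defines a bounded invariant function which vanishes on aligned tuples. If $|B(x)|\leq r$, then every face $y$ of $x$ satisfies
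$$b_r(y)=\frac1r\sum_{c\in B(x)} f(c,y).$$
Indeed, this is the definition when $B(y)=B(x)$. Otherwise $|B(y)|<r$, and by~\eqref{eq:hull} every term of both sums is zero. Taking the alternating sum over the faces and using~\eqref{eq:cone}, we find
$$db_r(x)=\frac{|B(x)|}{r}\,f(x)=f(x),$$
where the last equality holds because $f(x)=0$ unless $|B(x)|=r$.

Thus the cocycle $f-db_r$ vanishes on all tuples with fewer than $r+1$ branch points, and we can repeat the argument with it in place of $f$. After the steps $r=1,\dots,n$, the remaining cocycle is zero.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
By a \textbf{line} we mean a bi-infinite geodesic, and $(\zeta,\xi)$ denotes the line from the end $\zeta$ to the end $\xi$. If $T$ has at least two ends, we replace it by the union of its lines. This is an invariant subtree with the same ends, in which every segment extends to a line.

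For a locally compact group $G$ acting properly on a non-empty discrete set $X$, the complex $\ell^\infty(X^{*+1})^G$ computes $\hbc^*(G)$; see~\cite[4.5.2 and \S7.4]{Monod}. Our task is therefore to find a primitive in~\eqref{eq:complex} for a given cocycle $f\in\ell^\infty(T^{n+1})^G$ with $n\geq1$.

If $G$ is compact, then by~\eqref{eq:cone} it suffices to average $f(c,\cdot)$ over the vertices $c$ of a finite orbit. We assume from now on that $G$ is not compact; in particular $T$ is infinite and has an end. Fix a non-principal ultrafilter $\omega$ on $\NN$. Given an end $\xi$, choose a geodesic ray $c_1,c_2,\dots$ converging to $\xi$ and set
$$b_\xi(y)=\lim_{k\to\omega}\ \frac1k\sum_{i=1}^k f(c_i,y) \qquad (y\in T^n).$$
The choice of ray is irrelevant, since any two differ by finitely many vertices. Using~\eqref{eq:cone} and the invariance of $f$, we have
\begin{equation}\label{eq:end}
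db_\xi=f,\qquad \|b_\xi\|_\infty\leq\|f\|_\infty,\qquad b_{g\xi}(gy)=b_\xi(y)\quad (g\in G).
\end{equation}
If $\xi$ is the only end, then $b_\xi$ is invariant and we are done. Otherwise, define $b$ on $T^n$ by
$$b(y)=\tfrac12\big(b_\zeta(y)+b_\xi(y)\big) \qquad\text{if $y$ lies on the line $(\zeta,\xi)$,}$$
and by $b(y)=0$ if $y$ is not aligned.

Grant for a moment that $b(y)$ does not depend on the line. Then $b$ is bounded and invariant by~\eqref{eq:end}. An aligned tuple $x\in T^{n+1}$ lies on some line $(\zeta,\xi)$, and this line can be used for all faces of $x$. Hence
$$db(x)=\tfrac12\big(db_\zeta(x)+db_\xi(x)\big)=f(x).$$
Theorem~\ref{thm:branch} now shows that $f-db$ is a coboundary in~\eqref{eq:complex}, and so is $f$.

\medskip
It remains to compare two lines $(\zeta,\xi)$ and $(\zeta',\xi')$ containing $y$. Exchanging $\zeta'$ and $\xi'$ if necessary, we can assume that they traverse their common edges, if any, in the same direction. Then the rays from any coordinate of $y$ to $\zeta$ and to $\xi'$ start with different edges, so that $(\zeta,\xi')$ is also a line containing $y$. It shares an end with each of the given lines. By~\eqref{eq:end}, two applications of the next proposition give $b_\xi(y)=b_{\xi'}(y)$ and $b_\zeta(y)=b_{\zeta'}(y)$, which completes the proof of Theorem~\ref{thm:main}.

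\begin{prop}\label{prop:trans}
Let $G$ be as in Theorem~\ref{thm:main} and non-compact. If a tuple $y$ lies on both lines $(\zeta,\xi)$ and $(\zeta,\xi')$, then some element of $G$ fixes $y$ and sends $\xi$ to $\xi'$.
\end{prop}

This is a form of the known passage from transitivity on the space of ends $\del T$ to strong transitivity, see~\cite[3.1.1]{Burger-Mozes} and~\cite{Caprace-Ciobotaru}. We include the usual Baire argument, which needs no assumption on the degrees of the vertices.

\begin{proof}[Proof of Proposition~\ref{prop:trans}]
Fix a vertex $o$. Its stabiliser $G_o$ is compact and has countable index. By transitivity, $\del T$ is therefore covered by countably many translates of any given $G_o$-orbit. This orbit is compact, so it has an interior point by Baire's theorem, and hence it is open. Since $\del T$ is compact, there is an integer $R$ such that any two rays from $o$ sharing their first $R$ edges are in the same $G_o$-orbit. The same then holds, with the same $R$, at every vertex $w\in Go$ for the group $G_w$.

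The orbit $Go$ is infinite because $G$ is not compact. It thus accumulates at some end, and by transitivity at $\zeta$. Choose $w\in Go$ so close to $\zeta$ that the rays from $w$ to $\xi$ and to $\xi'$ have a common initial segment which contains $y$ and has length at least $R$. Some $g\in G_w$ maps the first ray onto the second. It sends $\xi$ to $\xi'$ and fixes their common segment pointwise.
\end{proof}

\subsection*{Scholium: the aligned complex}
Theorem~\ref{thm:branch} also explains why aligned cochains compute bounded cohomology, a fact that has been used beyond Theorem~\ref{thm:main}, for instance in~\cite{Amontova-Bucher}. Restriction to aligned tuples maps~\eqref{eq:complex} onto the complex of bounded invariant functions on aligned tuples, since such a function can be extended by zero. Theorem~\ref{thm:branch} says that the kernel is acyclic. Hence the restriction is an isomorphism in cohomology, for any group acting on any tree.

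The proof of Theorem~\ref{thm:branch} involves only finite sums, and $B(y)$ does not depend on the order of the coordinates. The same conclusion therefore holds for alternating cochains, and with coefficients in any isometric Banach $G$-module.

\end{document}
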